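\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsfonts, enumerate}

\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fam}{\mathcal{E}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\until}[1]{{\upharpoonright}_{#1}}
\newcommand{\Cs}{2^{\omega}}
\newcommand{\strs}{2^{<\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\numberwithin{equation}{section}

\begin{document}

\title{On the Strength of Almost Periodicity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Day's theorem that, over $\RCA_0$, the existence of almost periodic points is strictly stronger than $\WKL$ and strictly weaker than $\ACA$. It also gives a short proof of his $\Pi^1_1$ conservation theorem. The separation from $\WKL$ comes from a computable system with no computably dominated almost periodic point. This system answers two of Day's questions.
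\end{abstract}

\maketitle

\section{Introduction}

\noindent When a continuous map is iterated on a compact space, some points must keep coming back close to where they started. A point is \emph{almost periodic} if it returns to each of its neighborhoods with bounded gaps between visits. By a theorem of Birkhoff, such a point always exists. Let $\AP$ be this statement for non-empty closed invariant subsets of Cantor space.

The reverse mathematics of topological dynamics goes back to Blass, Hirst and Simpson \cite{BHS}. Day \cite{Day} found that $\AP$ occupies an unusual position.

\begin{theorem}[Day]\label{thm: main}\
\begin{enumerate}
\item $\ACA_0$ proves $\AP$, and $\RCA_0+\AP$ proves $\WKL$.
\item Some $\omega$-model of $\WKL_0$ does not satisfy $\AP$.
\item Some $\omega$-model of $\RCA_0+\AP$ contains only low sets, and so does not satisfy $\ACA$.
\end{enumerate}
\end{theorem}

The aim of this paper is to prove this theorem more simply. Day's construction of minimal subsystems has been adapted to other settings \cite{BLP}, but we know of no proof of Theorem~\ref{thm: main} other than the original. None of the results of \cite{Day} are assumed here.

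In Section~\ref{sect: rec}, we derive $\WKL$ from $\AP$. Day uses a map that searches through a tree in lexicographical order. We simply shift a list of longer and longer nodes of the tree.

In Section~\ref{sect: WKL}, we separate $\AP$ from $\WKL$. Day builds a special $\PA$ degree by forcing with $\Pi^0_1$ classes. We replace this with a direct diagonalization against pairs of computable bounds, after which any computably dominated model of $\WKL_0$ gives the separation. Two ingredients are taken from his proof: a product whose factors are full shifts or periodic orbits, and nested periodic words with growing runs of $1$'s.

In Section~\ref{sect: ACA}, a single construction proves $\AP$ in $\ACA_0$ and yields low almost periodic points. It follows the low basis theorem of Jockusch and Soare \cite{JS}, and rests on Day's observation that an open set is either avoided by a subsystem or entered by every orbit in bounded time. In the second case Day passes to a return map, which requires a theory of piecewise combinations of iterates. We leave the map alone and record only a clopen set met by every orbit. (Such sets occur in his proof that $\WKL_0$ provides recurrent points.)

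In Section~\ref{sect: conservation}, the same conditions give Day's conservation theorem. In Section~\ref{sect: PA}, we note that two of his questions have negative answers. Our reference for second order arithmetic is \cite{Simpson}.

\section{Systems and Orbits in $\RCA_0$}

\noindent We code systems as in \cite{Day}.

\begin{definition}[$\RCA_0$]
A \emph{system} is a pair $(C,f)$ such that:
\begin{enumerate}[(i)]
\item $C\subseteq\strs$ is a tree with $[C]\ne\emptyset$.
\item $f:\strs\to\strs$ preserves $\preceq$ and maps $C$ into $C$.
\item For each $l$ there is an $m$ such that $|f(\sigma)|\ge l$ whenever $|\sigma|=m$.
\end{enumerate}
We write $F(X)=\bigcup_l f(X\until{l})$. A point $X\in[C]$ is \emph{almost periodic} if for each $\sigma\prec X$ there is a $b$ with
\begin{equation}\label{e: ap}
(\forall n)(\exists k<b)\ \sigma\prec F^{n+k}(X).
\end{equation}
The principle $\AP$ says that each system has an almost periodic point.
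\end{definition}

By truncating its values, we may assume that $f$ shortens every non-empty string and fixes the empty string. The iterates $f^k$ exist by primitive recursion. If $m(l)$ is the least witness to (iii), then by $\Pi^0_1$ induction the first $m^k(l)$ bits of $X$ determine the first $l$ bits of $F^k(X)$. So the \emph{orbit} $X,F(X),F^2(X),\ldots$ is available in $\RCA_0$.

An open set $W$ is coded by an increasing sequence $W[s]$ of finite sets of strings, and a clopen set by one finite set. Given a system $(C,f)$, let
\[C_W=\{\sigma\in C\colon \text{no $f^n(\sigma)$ with $n\le|\sigma|$ extends a string in $W[|\sigma|]$}\}.\]
This is a tree because $f$ preserves $\preceq$, and it is closed under $f$ because $f$ shortens strings. Its paths are exactly the points of $[C]$ whose orbits miss $W$. Hence $(C_W,f)$ is a system whenever $C_W$ has a path.

\begin{lemma}[$\WKL_0$]\label{lemma: compact}
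Let $W$ and $U$ be open, and suppose that every orbit in $[C_W]$ meets $U$. Then we can effectively find a clopen $V\subseteq U$ and a $b$ such that each $X\in[C_W]$ has $F^k(X)\in V$ for some $k<b$.
\end{lemma}
\begin{proof}
The tree $C_{W\cup U}$, defined using $W[s]\cup U[s]$, has no path. Search for an $s$ such that it has no string of length $s$. Let $V$ be generated by $U[s]$ and let $b=s+1$.
\end{proof}

Both of our examples use the same map. Using a pairing function, regard $X\in\Cs$ as an array of bits $X(e,n)$. Its $e$th \emph{column} $X_e$ is $n\mapsto X(e,n)$, and its $n$th \emph{row} is $e\mapsto X(e,n)$. Let $H$ shift all columns, so that $H(X)(e,n)=X(e,n+1)$, and let $h$ be a computable code for $H$. If $W$ is an open set whose complement is non-empty and closed under $H$, then $((\strs)_W,h)$ is a system whose points form exactly this complement.

\section{Paths from Recurrence}\label{sect: rec}

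\begin{theorem}\label{thm: implies WKL}
Over $\RCA_0$, $\AP$ implies $\WKL$.
\end{theorem}
\begin{proof}
Let $T\subseteq\strs$ be an infinite tree. Consider the arrays such that, for all $n$, the first $n$ bits of row $n$ form a string in $T$. They form a closed set, which is closed under $H$ because $T$ is a tree. It is non-empty: let row $n$ be the leftmost string of length $n$ in $T$, followed by $0$'s. So these arrays form a system. Let $X$ be an almost periodic point of it.

Given $m$, there is an $n\ge m$ such that $H^n(X)$ and $X$ agree on the first $m$ bits of row $0$. These are also the first $m$ bits of row $n$ of $X$, so they form a string in $T$. Hence row $0$ of $X$ is a path on $T$.
\end{proof}

\section{Separating $\AP$ from $\WKL$}\label{sect: WKL}

\noindent In this section we work with the standard natural numbers. A set $X$ is \emph{computably dominated} if every total $X$-computable function is bounded everywhere by a total computable function.

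Given positive integers $N_1,N_2,\ldots$, define words by
\begin{equation}\label{e: words}
w_0=0,\qquad w_{k+1}=(w_k)^{N_{k+1}}\,1.
\end{equation}
A \emph{tail} of a sequence is obtained by deleting a finite, possibly empty, initial segment. The next lemma says that every tail of the periodic sequence $(w_K)^\omega$ either sees long runs of $1$'s early or is slow to return.

\begin{lemma}\label{lemma: words}
Let $Y$ be a tail of $(w_K)^\omega$.
\begin{enumerate}
\item If $Y$ begins with $0$, then $1^k$ occurs in $Y\until{|w_k|}$ for all $k\le K$.
\item Otherwise $Y$ begins with $1^k0$ for some $k$ with $1\le k\le K$, and this word does not occur again at any of the positions $1,\ldots,N_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, $w_k$ begins with $0$, ends with $01^k$, and has all its other runs of $1$'s shorter than $k$. In particular $1^{K+1}$ does not occur in $Y$.

Fix $k\le K$. By induction on $K$, the word $w_K$ is a concatenation of blocks of the form $w_k1^m$ with $m\ge 0$. Hence so is $(w_K)^\omega$. Every $0$ lies in a copy of $w_k$, ahead of its final $1^k$. This gives (1). If $k\ge1$, then the $0$ in any occurrence of $1^k0$ is the first symbol of a block. Blocks have length at least $|w_k|>N_k$, and this gives (2).
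\end{proof}

\begin{theorem}\label{thm: dominated}
There is a computable system with no computably dominated almost periodic point.
\end{theorem}
\begin{proof}
Let $\varphi_0,\varphi_1,\ldots$ be the standard list of partial computable functions. For $e=\seq{i,j}$, define words $w^e_k$ by \eqref{e: words} with $N_k=\varphi_i(\seq{e,k})+1$, for as long as these values converge. If both $K=\varphi_j(j)$ and $w^e_K$ are defined, let $P_e$ be the finite set of tails of $(w^e_K)^\omega$. Otherwise let $P_e=\Cs$.

Each $P_e$ is non-empty and closed under the shift. These classes are uniformly $\Pi^0_1$, since nothing is removed from $P_e$ until $K$ and $w^e_K$ have been computed. So the arrays $X$ with $X_e\in P_e$ for all $e$ form a computable system under $H$.

Suppose that $X$ is a computably dominated almost periodic point of this system. Then every initial segment of a column $X_e$ recurs in $X_e$ with bounded gaps. Let $r(\seq{e,k})$ be the least positive position at which $X_e\until{k+1}$ occurs in $X_e$. Since $r$ is total and $X$-computable, we can fix $i$ such that $\varphi_i$ is total and bounds $r$. Now $w^{\seq{i,j}}_k$ is defined for all $j$ and $k$.

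Next define $q(j)$ as follows, writing $e=\seq{i,j}$. If $X_e$ begins with $1$, let $q(j)=0$. Otherwise let $q(j)$ be the least $k$ such that $1^k$ does not occur in $X_e\until{|w^e_k|}$. There is such a $k$ because $0$ recurs in $X_e$ with bounded gaps. Since $q$ is total and $X$-computable, we can fix $j$ such that $\varphi_j$ is total and bounds $q$.

For $e=\seq{i,j}$ and $K=\varphi_j(j)$, the column $X_e$ is a tail of $(w^e_K)^\omega$. Apply Lemma~\ref{lemma: words}. In case (1) we get $q(j)>\varphi_j(j)$. In case (2) we get $r(\seq{e,k})>\varphi_i(\seq{e,k})$. Both are impossible.
\end{proof}

\begin{corollary}\label{cor: WKL}
Some $\omega$-model of $\WKL_0$ does not satisfy $\AP$.
\end{corollary}
\begin{proof}
By the hyperimmune-free basis theorem, there is an $\omega$-model of $\WKL_0$ all of whose sets are computably dominated (\cite{JS}; see \cite[Section~VIII.2]{Simpson}). It contains the system of Theorem~\ref{thm: dominated} together with a path on its tree, but no almost periodic point of this system.
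\end{proof}

\section{Separating $\ACA$ from $\AP$}\label{sect: ACA}

\noindent Fix a system $(C,f)$. We will approximate an almost periodic point using an open set that its orbit must avoid and a clopen set in which it must lie. The lemmas are stated in $\WKL_0$ so that they can be reused in Section~\ref{sect: conservation}.

\begin{definition}
A \emph{condition} is a pair $p=(W,V)$, with $W$ open and $V$ clopen, such that $[C_W]\ne\emptyset$ and every orbit in $[C_W]$ meets $V$. We write $[p]=[C_W]\cap V$. A condition $(W',V')$ \emph{extends} $p$ if $W'\supseteq W$ and $V'\subseteq V$.
\end{definition}

The pair $(\emptyset,\Cs)$ is a condition, and if $q$ extends $p$ then $[q]\subseteq[p]$. As $[C_W]$ is closed under $F$, every orbit in $[C_W]$ meets $[p]$. In particular, $[p]\ne\emptyset$.

\begin{lemma}[$\WKL_0$]\label{lemma: return}
If $p$ is a condition and $[p]\subseteq[\sigma]$, then there is a $b$ such that \eqref{e: ap} holds for all $X\in[p]$.
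\end{lemma}
\begin{proof}
Let $p=(W,V)$. Every orbit in $[C_W]$ meets $[p]$, and hence meets $[\sigma]$. The bound $b$ from Lemma~\ref{lemma: compact} applies to each point $F^n(X)$, because these all lie in $[C_W]$.
\end{proof}

\begin{lemma}[$\WKL_0$]\label{lemma: decide}
Let $p=(W,V)$ be a condition, let $U$ be open, and let $W'=W\cup(V\cap U)$.
\begin{enumerate}
\item If $C_{W'}$ is infinite, then $q=(W',V)$ is a condition extending $p$, and $[q]\cap U=\emptyset$.
\item If $C_{W'}$ is finite, then we can effectively find a condition $q=(W,V')$ extending $p$ with $[q]\subseteq U$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $[C_{W'}]$ is a non-empty subset of $[C_W]$ that is disjoint from $V\cap U$. In the second case every orbit in $[C_W]$ meets $V\cap U$, and Lemma~\ref{lemma: compact} provides $V'\subseteq V\cap U$.
\end{proof}

\begin{theorem}\label{thm: low}
Every $Z$-computable system has an almost periodic point $X$ with $(X\oplus Z)'\le_T Z'$. Moreover, $\ACA_0$ proves $\AP$.
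\end{theorem}
\begin{proof}
Let $U_0,U_1,\ldots$ be the standard list of open sets that are $\Sigma^0_1$ in $Z$. Let $p_0=(\emptyset,\Cs)$, and obtain $p_{e+1}$ by applying Lemma~\ref{lemma: decide} to $p_e$ and $U_e$. Each step asks whether one $Z$-computable tree is finite. So $Z'$ computes indices for the $p_e$, and which case holds at each step. By compactness, take $X\in\bigcap_e[p_e]$.

Now $X\in U_e$ if and only if case (2) held at step $e$, and then $[p_{e+1}]\subseteq U_e$. The first fact gives $(X\oplus Z)'\le_T Z'$. If $\sigma\prec X$, then $[\sigma]=U_e$ for some $e$, so the second fact gives $[p_{e+1}]\subseteq[\sigma]$. By Lemma~\ref{lemma: return}, $X$ is almost periodic.

In $\ACA_0$, take $Z=C\oplus f$. Then $Z'$ exists, and the sequence of indices is defined by recursion relative to $Z'$. Being a condition is arithmetical, as it says that $C_W$ is infinite and $C_{W\cup V}$ is finite. Hence every $p_e$ is a condition by arithmetical induction, $X$ exists by $\WKL$, and the verification is unchanged.
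\end{proof}

\begin{corollary}\label{cor: ACA}
Some $\omega$-model of $\RCA_0+\AP$ contains only low sets.
\end{corollary}
\begin{proof}
Let $Z_0=\emptyset$ and $Z_{t+1}=X\oplus Z_t$, where $X$ is given by Theorem~\ref{thm: low} for a $Z_t$-computable system. Choose these systems so that any system computable from some $Z_t$ is eventually treated. Every $Z_t$ is low, and the sets computable from some $Z_t$ form the required model.
\end{proof}

Theorems~\ref{thm: implies WKL} and~\ref{thm: low} and Corollaries~\ref{cor: WKL} and~\ref{cor: ACA} together prove Theorem~\ref{thm: main}.

\section{Conservation over $\RCA_0$}\label{sect: conservation}

\noindent We follow the outline of Harrington's conservation proof, as Day does. An \emph{$\omega$-extension} of a structure is an extension with the same first order part. We use the following standard facts from \cite[Theorem~II.3.9, Lemma~IX.1.8, Theorem~IX.2.1]{Simpson}.
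\begin{enumerate}[(a)]
\item $\RCA_0$ proves bounded $\Sigma^0_1$ comprehension, and hence bounded $\Pi^0_1$ comprehension.
\item A structure satisfying the basic axioms and $\Sigma^0_1$ induction becomes a model of $\RCA_0$ when its $\Delta^0_1$-definable sets are added.
\item (Harrington) Every countable model of $\RCA_0$ has a countable $\omega$-extension satisfying $\WKL_0$.
\end{enumerate}

To preserve induction we use the familiar device of deciding a whole block of $\Sigma^0_1$ questions at once.

\begin{lemma}[$\WKL_0$]\label{lemma: block}
Let $p=(W,V)$ be a condition and let $\seq{U_e\colon e<n}$ be open sets. There are a condition $q$ extending $p$ and a set $E\subseteq n$ such that $[q]\subseteq U_e$ for $e\in E$, and $[q]\cap U_e=\emptyset$ for $e\in n\setminus E$.
\end{lemma}
\begin{proof}
For $E\subseteq n$, let $V_E=V\cap\bigcap_{e\in E}U_e$. Call a family $\Fam$ of subsets of $n$ \emph{avoidable} if some orbit in $[C]$ misses $W\cup\bigcup_{E\in\Fam}V_E$. This says that a certain tree is infinite, so it is $\Pi^0_1$. The empty family is avoidable. By (a), there is an avoidable $\Fam$ of greatest size. Let $W'=W\cup\bigcup_{E\in\Fam}V_E$.

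We have $\emptyset\notin\Fam$ because $V_\emptyset=V$. So we can take $E\subseteq n$ maximal with $E\notin\Fam$. By the maximality of $\Fam$, every orbit in $[C_{W'}]$ meets $V_E$. Lemma~\ref{lemma: compact} gives a clopen $V'\subseteq V_E$ such that $q=(W',V')$ is a condition. If $e\in E$, then $V'\subseteq U_e$. If $e\in n\setminus E$, then $E\cup\{e\}\in\Fam$, so $V'\cap U_e\subseteq W'$ and $[q]$ misses $U_e$.
\end{proof}

\begin{lemma}\label{lemma: add}
Let $\M$ be a countable model of $\WKL_0$ and let $(C,f)$ be a system in $\M$. Some countable $\omega$-extension of $\M$ satisfies $\RCA_0$ and contains an almost periodic point of $(C,f)$.
\end{lemma}
\begin{proof}
Externally, list all sequences $\seq{U_e\colon e<n}$ of open sets coded in $\M$. Apply Lemma~\ref{lemma: block} inside $\M$ to each in turn, obtaining successive extensions $p_0,p_1,\ldots$. For each number $l$ of $\M$, the sequence $\seq{[\sigma]\colon|\sigma|=l}$ is treated. So there is a unique $\sigma_l$ of length $l$ with $[p_t]\subseteq[\sigma_l]$ for all large $t$. Let $G=\bigcup_l\sigma_l$. Since the sets $[p_t]$ are nested and non-empty in $\M$,
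\begin{equation}\label{e: transfer}
\text{for all $t$ and $l$, some $X\in[p_t]$ in $\M$ extends $G\until{l}$.}
\end{equation}
In particular, $G$ is a path on $C$.

Let $U$ be an open set of $\M$. If $[p_t]\cap U=\emptyset$ in $\M$, then $G\notin U$ by \eqref{e: transfer}. If $[p_t]\subseteq U$ in $\M$, then compactness in $\M$ gives an $l$ such that $X\until{l}$ extends a string in $U[l]$ for all $X\in[p_t]$. So $G\in U$ by \eqref{e: transfer}.

A $\Sigma^0_1$ formula $\psi(e,G)$ with parameters in $\M$ has the normal form $G\in U_e$, for a sequence of open sets in $\M$. Hence for each $n$, the set $\{e<n\colon\psi(e,G)\}$ is a set $E$ supplied by Lemma~\ref{lemma: block}, and so is coded in $\M$. Thus $\Sigma^0_1$ induction survives the addition of $G$, and (b) gives a countable model of $\RCA_0$ containing $G$.

Finally, let $\sigma\prec G$. Take $t$ with $[p_t]\subseteq[\sigma]$ and take $b$ from Lemma~\ref{lemma: return}. For each $n$, the statement $(\exists k<b)\ \sigma\prec F^{n+k}(X)$ depends only on $X\until{l}$, for an $l$ in $\M$ independent of $X$. It holds throughout $[p_t]$, so it holds for $G$ by \eqref{e: transfer}. Hence $G$ is almost periodic.
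\end{proof}

\begin{theorem}[Day]
Every countable model of $\RCA_0$ has a countable $\omega$-extension satisfying $\RCA_0+\AP$. Consequently, every $\Pi^1_1$ sentence provable in $\RCA_0+\AP$ is provable in $\RCA_0$.
\end{theorem}
\begin{proof}
Alternate (c) with Lemma~\ref{lemma: add}, arranging that each system appearing in the resulting chain is eventually treated. Arithmetical statements are absolute between $\omega$-extensions, so the union satisfies $\RCA_0+\AP$. For the same reason, a $\Pi^1_1$ sentence that fails in the original model also fails in the union. The second statement now follows from the completeness theorem.
\end{proof}

\section{Day's Subclass of the $\PA$ Degrees}\label{sect: PA}

\noindent Day considered the degrees that compute an almost periodic point of every computable system. By the proof of Theorem~\ref{thm: implies WKL}, these are $\PA$ degrees. He asked whether any of them is computably dominated, and whether each single computable system has a computably dominated almost periodic point \cite[Questions~2 and~3]{Day}. Theorem~\ref{thm: dominated} answers both questions negatively. We are not aware of an earlier answer to either.

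\begin{corollary}
Every degree in Day's subclass is a hyperimmune $\PA$ degree.
\end{corollary}

His remaining question asks for a characterization of the subclass. The corollary suggests a first candidate to test.

\begin{question}
Does every hyperimmune $\PA$ degree compute an almost periodic point of every computable system?
\end{question}

\end{document}
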